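\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{\mathsf{HH}}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
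\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Derived equivalences of Kummer quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian variety of dimension at least three and let a finite group $G$ act faithfully on a lattice $M$. We prove that the derived category of the stack $[A\otimes M/G]$ determines the derived category of $A$ whenever $M_\Q$ is a sum of distinct absolutely irreducible representations. In particular, two Kummer stacks are derived equivalent if and only if the abelian varieties are, which was open in every even dimension greater than two. We also find all Fourier--Mukai partners of these Kummer stacks among smooth projective orbifolds.
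\end{abstract}

\maketitle

\section{Introduction}

When a finite group acts on a smooth projective variety, one can ask how much of the derived category of the variety is remembered by the derived category of the quotient stack. For abelian varieties the question is delicate. Their derived categories are classified by a lattice built from the first cohomology, by work of Polishchuk \cite{Pol} and Orlov \cite{Orl}, and the first cohomology usually disappears in the quotient.

The basic example is the \emph{Kummer stack} $\cK(A)=[A/\iota]$ of an abelian variety $A$, where $\iota=-\id$. If $A$ is a surface, this stack is derived equivalent to the Kummer K3 surface. The answer of Hosono, Lian, Oguiso and Yau \cite{HLOY} to a question of Shioda can therefore be stated as follows:

\emph{Two abelian surfaces $A$ and $B$ are derived equivalent if and only if $\cK(A)$ and $\cK(B)$ are derived equivalent.}

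The problem of extending this to higher dimensions was taken up by Stellari \cite{Ste}; see also \cite{LiZou}. He proved in every dimension that $\Db(A)\cong\Db(B)$ implies $\Db(\cK(A))\cong\Db(\cK(B))$. Krug and Sosna \cite{KS} proved the converse in odd dimensions, where $A$ is the canonical cover of $\cK(A)$. In even dimensions greater than two the canonical bundle of $\cK(A)$ is trivial, there is no crepant resolution, and the converse has remained open.

We prove the converse as a special case of a Torelli theorem for the general Kummer construction, in the sense of \cite{AW}. Call $(G,M)$ a \emph{Kummer datum} if $M\neq0$ is a free abelian group of finite rank, $G\subset\GL(M)$ is finite, and $M_\Q$ is a direct sum of pairwise non-isomorphic absolutely irreducible representations of $G$. Examples are $(\{\pm1\},\Z)$, the permutation representation $(\sym_n,\Z^n)$, and any Weyl group with its root lattice or its weight lattice.

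\begin{theorem}\label{mainthm}
Let $A$ and $B$ be abelian varieties of dimension at least three and let $(G,M)$ and $(H,N)$ be Kummer data. Then
\[
\Db([A\otimes M/G])\cong\Db([B\otimes N/H])\quad\Longrightarrow\quad\Db(A)\cong\Db(B).
\]
\end{theorem}

For Kummer stacks nothing needs to be assumed about the shape of the partner. See Subsection \ref{orbifolds} for our use of the word orbifold.

\begin{theorem}\label{partnerthm}
Let $A$ be an abelian variety of dimension at least three. An orbifold is derived equivalent to $\cK(A)$ if and only if it is isomorphic to $\cK(B)$ for an abelian variety $B$ with $\Db(B)\cong\Db(A)$. The assignment $B\mapsto\cK(B)$ is a bijection between the isomorphism classes of such abelian varieties and of such orbifolds.
\end{theorem}

The proof of Theorem \ref{mainthm} has a rational and an integral part. In the first, the second Hochschild cohomology and its complex conjugate are shown to generate a sum of copies of the orthogonal Lie algebra of $\Ho_1(A\times\hat A,\Q)$. The idea of making such a Lie algebra derived invariant through Hochschild cohomology is due to Taelman \cite{Tae}, and the spin representation on the cohomology of a torus goes back to \cite{LL} and \cite{GLO}. Related results for varieties can be found in \cite{HN}, \cite{Lei} and \cite{Abu}. This part recovers $A$ up to isogeny. In the second part we use the action of $\SL(\Ho_1(A,\Z))$ on the underlying topological orbifold. This action is not holomorphic, but it preserves topological K-theory, and that is enough to remove the isogeny. We do not prove that the given equivalence itself is induced by an equivalence of abelian varieties.

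Section \ref{prelim} recalls what we need about Hochschild (co)homology, topological K-theory and spinors. The rational part of the argument is in Section \ref{liesection} and the integral part in Section \ref{latticesection}. In Section \ref{applications} we prove Theorem \ref{partnerthm}, discuss further examples, and show that multiplicities cannot be allowed in $M_\Q$.

\smallskip
\textbf{Conventions.} We work over $\C$. Functors are derived, and equivalences are exact and $\C$-linear. A lattice in a rational vector space is a finitely generated subgroup which spans it.

\section{Preliminaries}\label{prelim}

\subsection{Orbifolds and Hochschild cohomology}\label{orbifolds}
An \emph{orbifold} is the smooth Deligne--Mumford stack associated with a normal projective variety with quotient singularities. Thus its stabilisers are trivial outside a closed substack of codimension at least two. By \cite{Kaw}, every equivalence between the derived categories of two orbifolds is a Fourier--Mukai transform.

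For an orbifold $\cX$ we put $\HH^i(\cX)=\Hom_{\cX\times\cX}(\reg_\Delta,\reg_\Delta[i])$. Hochschild homology is graded so that $\HH_k(X)\cong\bigoplus_{p-q=k}\Ho^{p,q}(X)$ for a variety $X$. The group $\HH^i$ acts on $\HH_*$ and lowers the degree by $i$.

Let $P\in\Db(\cX\times\cY)$. By convolution, classes $\xi\in\HH^i(\cX)$ and $\eta\in\HH^i(\cY)$ give morphisms $\xi_P,\eta_P\colon P\to P[i]$, which are natural in $P$.

\begin{definition}
The kernel $P$ \emph{intertwines} $\xi$ and $\eta$ if $\xi_P=\eta_P$.
\end{definition}

This property passes to direct summands of $P$ and is compatible with the convolution of kernels. The following is well known.

\begin{lemma}\label{intertwine}
\begin{enumerate}
\item If $P$ intertwines $\xi$ and $\eta$, then $P_*\colon\HH_*(\cX)\to\HH_*(\cY)$ satisfies $P_*(\xi\cdot x)=\eta\cdot P_*(x)$.
\item If $P$ is the kernel of an equivalence, there is an isomorphism $\HH^*(\cX)\to\HH^*(\cY)$ such that $P$ intertwines every class with its image.
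\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the dg functor given by $P$. Then $\Ext^*(P,P)$ is the Hochschild cohomology of $\cX$ with coefficients in the bimodule $\Hom(F-,F-)$. Cap product with an element of this group, followed by the natural map from the Hochschild homology of this bimodule to $\HH_*(\cY)$, gives a map $\HH_*(\cX)\to\HH_*(\cY)$. For $\xi_P$ this map is $x\mapsto P_*(\xi\cdot x)$, and for $\eta_P$ it is $x\mapsto\eta\cdot P_*(x)$. This proves (1). In (2), both maps $\HH^*(\cX)\to\Ext^*(P,P)\leftarrow\HH^*(\cY)$ are bijective.
\end{proof}

Let now $\cX=[X/G]$ be an orbifold with $X$ a smooth projective variety and $G$ finite. The kernel $\reg_\Delta$ of $\cX$ is the $G\times G$-equivariant sheaf $\bigoplus_{\gamma\in G}\reg_{\Delta_\gamma}$ on $X\times X$, where $\Delta_\gamma$ is the graph of $\gamma$. It is induced from the diagonal subgroup, so adjunction gives
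\begin{equation}\label{HHdecomp}
\HH^i(\cX)\cong\Bigl(\bigoplus_{\gamma\in G}\Ext^i_{X\times X}(\reg_\Delta,\reg_{\Delta_\gamma})\Bigr)^G.
\end{equation}
In particular, a class $\xi\in\HH^i(X)^G$ defines a class on $[X/G']$ for every subgroup $G'\subset G$. We denote all of these classes by $\xi$. They are intertwined by the kernels of pull-back and pushforward along the natural maps between these stacks, because these kernels are also induced from $\reg_\Delta$.

\begin{lemma}\label{lowdegree}
If the fixed locus $X^\gamma$ has codimension at least three for every $\gamma\neq1$, then $\HH^i(\cX)=\HH^i(X)^G$ for $i\le2$.
\end{lemma}

\begin{proof}
The depth of the ideal of $\Delta$ on $\reg_{\Delta_\gamma}$ is the codimension of $X^\gamma$. Hence, for $\gamma\ne1$, the local Ext sheaves of $\reg_\Delta$ and $\reg_{\Delta_\gamma}$ vanish in degrees at most two. Now use (\ref{HHdecomp}).
\end{proof}

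We will also use the decomposition
\begin{equation}\label{homdecomp}
\HH_*(\cX)\cong\Bigl(\bigoplus_{\gamma\in G}\HH_*(X^\gamma)\Bigr)^G;
\end{equation}
see \cite{Bar}.

\subsection{Topological K-theory}
For $\cX=[X/G]$ as above, let $K(\cX)$ be the equivariant topological K-theory $K^0_G(X)\oplus K^1_G(X)$ modulo torsion. It is a finitely generated free abelian group.

Blanc \cite{Bla} attaches to every dg category over $\C$ its topological K-theory, together with a Chern character to periodic cyclic homology. Halpern-Leistner and Pomerleano \cite{HLP} show that for $\cX$ this recovers equivariant topological K-theory, that the Chern character becomes an isomorphism over $\C$, and that the noncommutative Hodge filtration defines a pure Hodge structure in each degree, with the Hochschild homology groups as graded pieces. A pure Hodge filtration is canonically split by its conjugate. We use these results in the following form.

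\begin{theorem}[\cite{Bla}, \cite{HLP}]\label{Ktop}
The group $K(\cX)$ is functorial for Fourier--Mukai transforms between global quotient orbifolds, and there is an isomorphism $K(\cX)\otimes\C\cong\HH_*(\cX)$ which is natural for these transforms. For $\pi\colon X\to\cX$, the maps $\pi^*$ and $\pi_*$ are topological restriction and induction. For a variety $X$, the isomorphism is given by the Chern character and the Hodge decomposition.
\end{theorem}

The last identification involves the usual powers of $2\pi i$. They only rescale the actions of the three summands $\Ho^2(\reg_X)$, $\Ho^1(T_X)$ and $\Ho^0(\wedge^2T_X)$ of $\HH^2(X)$ by constants. This does not change the spaces of operators considered below, so we suppress them.

\subsection{Abelian varieties and spinors}\label{spinors}
Let $A$ be an abelian variety of dimension $g$. We set
\[
L_A=\Ho_1(A,\Z),\qquad\Gamma_A=L_A\oplus L_A^*=\Ho_1(A\times\hat A,\Z).
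\]
The group $\Gamma_A$ has rank $4g$ and carries the unimodular symmetric form $\langle(v,\alpha),(v',\alpha')\rangle=\alpha(v')+\alpha'(v)$. The natural action on the two summands embeds $\SL(L_A)$ into $\SO(\Gamma_A)$. The complex structure of $A\times\hat A$ is recorded by the maximal isotropic subspace
\[
V_A=\Ho^0(A,T_A)\oplus\Ho^1(A,\reg_A)\subset\Gamma_{A,\C},\qquad\Gamma_{A,\C}=V_A\oplus\overline V_A.
\]

\begin{theorem}[\cite{Pol}, \cite{Orl}; see \cite{GLO} for this formulation]\label{OP}
Two abelian varieties $A$ and $B$ are derived equivalent if and only if there is an isometry $\Gamma_A\cong\Gamma_B$ which maps $V_A$ to $V_B$.
\end{theorem}

Contraction and wedge product define an action of $\Gamma_{A,\Q}$ on $\Ho^*(A,\Q)=\wedge^*L^*_{A,\Q}$ with $ab+ba=\langle a,b\rangle$. We identify $\wedge^2\Gamma_{A,\Q}$ with $\fso(\Gamma_{A,\Q})$ by
\[
(a\wedge b)(c)=\langle b,c\rangle a-\langle a,c\rangle b.
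\]
Letting $a\wedge b$ act as $\frac12(ab-ba)$ gives the \emph{spin representation} on $\Ho^*(A,\Q)$. Its restriction to $\fsl(L_{A,\Q})$ is the natural representation. Every maximal isotropic subspace of $\Gamma_{A,\C}$ annihilates exactly one line in $\Ho^*(A,\C)$. For $\overline V_A$ this line is $\Ho^{g,0}(A)$.

The Todd class of $A$ is trivial, so the Hochschild--Kostant--Rosenberg isomorphisms respect products and module structures; see \cite{CRV}. Thus $\HH^*(A)=\wedge^*V_A$ acts on $\HH_*(A)=\Ho^*(A,\C)$ by contraction and wedge product. This module is free of rank one and is generated by $\Ho^{g,0}(A)$. In particular, $\HH^2(A)=\wedge^2V_A\subset\fso(\Gamma_{A,\C})$ acts through the spin representation.

\section{The Lie algebra of a Kummer quotient}\label{liesection}

In this section $A$ is an abelian variety of dimension $g\ge3$ and $(G,M)$ is a Kummer datum. We write $L$, $\Gamma$ and $V$ for $L_A$, $\Gamma_A$ and $V_A$, and we set
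\[
X=A\otimes M,\qquad\cX=[X/G],\qquad d=\dim X.
\]
The fixed locus of $\gamma\in G$ has codimension $g\cdot\rk(\gamma-1)$. Hence $\cX$ is an orbifold and Lemma \ref{lowdegree} applies to it.

\subsection{The second Hochschild cohomology}
Choose a $G$-invariant positive definite form on $M_\Q$. It identifies $M_\Q$ with its dual and therefore gives an isometry
\[
\Gamma_{X,\Q}=(L\otimes M\oplus L^*\otimes M^*)_\Q\cong\Gamma_\Q\otimes M_\Q,
\]
under which $V_X=V\otimes M_\C$. The decomposition $M_\Q=M_1\oplus\ldots\oplus M_s$ into irreducible representations is orthogonal. We obtain a subalgebra
\[
\fg=\bigoplus_{j=1}^s\fso(\Gamma_\Q)\otimes\id_{M_j}\subset\fso(\Gamma_{X,\Q}).
\]
It acts on $\Ho^*(X,\Q)$ through the spin representation, and this action commutes with $G$. Let $\fn\subset\fg_\C$ be the sum of the $s$ copies of $\wedge^2V$.

\begin{lemma}\label{generate}
We have $\HH^2(\cX)=\HH^2(X)^G=\fn$. The Lie algebra $\fg_\C$ is generated by $\fn$ and $\overline\fn$.
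\end{lemma}

\begin{proof}
There is a decomposition
\[
\HH^2(X)=\wedge^2(V\otimes M_\C)=(\wedge^2V\otimes\Sym^2M_\C)\oplus(\Sym^2V\otimes\wedge^2M_\C).
\]
By Schur's lemma and the definition of a Kummer datum, $(M_\C\otimes M_\C)^G$ has a basis consisting of the tensors $\sum_am_a\otimes m_a$, one for each $j$, where $(m_a)$ is an orthonormal basis of $M_{j,\C}$. These tensors are symmetric. The element $\sum_a(v\otimes m_a)\wedge(v'\otimes m_a)$ of $\fso(\Gamma_{X,\C})$ equals $(v\wedge v')\otimes\id_{M_j}$. Together with Lemma \ref{lowdegree} this gives the first assertion.

For the second, consider the grading
\begin{equation}\label{grading}
\fso(\Gamma_\C)=\wedge^2V\oplus(V\otimes\overline V)\oplus\wedge^2\overline V.
\end{equation}
The subalgebra generated by the outer summands is normalised by the middle one. So it is a non-zero ideal of the simple Lie algebra $\fso(\Gamma_\C)$.
\end{proof}

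\subsection{The module generated by the volume form}
Let $\omega$ be a generator of $\HH_d(X)=\Ho^{d,0}(X)$, and let $U_\C\subset\Ho^*(X,\C)$ be the smallest $\fn$-stable subspace containing $\omega$.

\begin{lemma}\label{module}
The space $U_\C$ is the complexification of a $\fg$-submodule $U\subset\Ho^*(X,\Q)$, and $\fg$ acts faithfully on $U$.
\end{lemma}

\begin{proof}
The three summands in (\ref{grading}) change the Hochschild degree by $-2$, $0$ and $2$. Since $\C\omega$ is the whole part of top degree, it is stable under the parabolic subalgebra of $\fg_\C$ given by the last two summands. By the Poincar\'e--Birkhoff--Witt theorem, $U_\C$ is the $\fg_\C$-module generated by $\omega$. It is a finite-dimensional highest weight module, hence irreducible. Every non-zero element of $\fn$ acts non-trivially on $\omega$, so no simple factor of $\fg_\C$ acts trivially.

The maximal isotropic subspaces of $\Gamma_\C$ form two orbits under $\SO(\Gamma_\C)$. Both contain subspaces defined over $\Q$, because $\Gamma_\Q$ is split. Choose a rational one, $V_0$, in the orbit of $\overline V$. The diagonal copy of $\fso(\Gamma_\C)$ in $\fg_\C$ integrates to an action of $\Spin(\Gamma_\C)$ which preserves $U_\C$. Some element of this group moves the line $\C\omega$, which is annihilated by $\overline V\otimes M_\C$, to the line annihilated by $V_0\otimes M_\C$. The latter line is rational. Thus the irreducible module $U_\C$ contains a non-zero rational vector, and we let $U$ be the $\fg$-module generated by that vector.
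\end{proof}

The group $G$ acts on $\omega$ by the character $\det^g\colon G\to\{\pm1\}$. Let $G_0$ be its kernel. Then $\widetilde\cX=[X/G_0]$ is the canonical cover of $\cX$; it equals $\cX$ if $g$ is even. Let $\pi\colon X\to\widetilde\cX$ be the quotient map. The space $U$ consists of $G_0$-invariant classes, so $\pi^*\pi_*$ acts on it as multiplication by $|G_0|$. Hence $\pi_*$ embeds $U\subset\Ho^*(X,\Q)=K(X)\otimes\Q$ into $K(\widetilde\cX)\otimes\Q$. We define
\[
U_\Z=\{u\in U\mid\pi_*u\in K(\widetilde\cX)\},\qquad\fg_\Z=\{x\in\fg\mid x(U_\Z)\subset U_\Z\}.
\]
These are lattices in $U$ and in $\fg$, the second one because $\fg$ acts faithfully.

\begin{lemma}\label{SLstable}
The lattice $\fg_\Z$ is stable under the adjoint action of $\SL(L)\subset\SO(\Gamma)$, taken diagonally on the $s$ factors of $\fg$.
\end{lemma}

\begin{proof}
As a topological space, $X$ is the torus $(L\otimes M)_\R/(L\otimes M)$. The group $\SL(L)$ acts on it by homeomorphisms which commute with $G$. So it acts on $K(X)$ and on $K(\widetilde\cX)$, compatibly with $\pi_*$ and with the Chern character. Its action on $\Ho^*(X,\Q)$ is obtained by integrating the diagonal copy of $\fsl(L_\Q)$ in $\fg$. Consequently it preserves $U$, and it acts on $\fg\subset\End(U)$ by the stated adjoint action. Since it preserves $U$ and $K(\widetilde\cX)$, it preserves $U_\Z$ and hence $\fg_\Z$.
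\end{proof}

\begin{lemma}\label{intrinsic}
The space $\pi_*U_\C$ is the smallest subspace of $\HH_*(\widetilde\cX)$ which contains $\HH_d(\widetilde\cX)$ and is stable under $\fn=\HH^2(\cX)$.
\end{lemma}

\begin{proof}
The fixed loci of non-trivial elements have dimension less than $d$. By (\ref{homdecomp}), the space $\HH_d(\widetilde\cX)$ is a line, spanned by $\pi_*\omega$. By Lemma \ref{intertwine}, the map $\pi_*$ commutes with $\fn$.
\end{proof}

\subsection{Lifts of equivalences}
Let $B$ be a second abelian variety of dimension at least three, $(H,N)$ a Kummer datum and $\cY=[B\otimes N/H]$. We distinguish the objects attached to $\cX$ and to $\cY$ by the indices $A$ and $B$. Let $P\in\Db(\cX\times\cY)$ be the kernel of an equivalence. Comparing Serre functors shows that $\dim\cY=d$ and that $\omega_\cX$ and $\omega_\cY$ have the same order. By Lemmas \ref{intertwine} and \ref{generate}, there is a bijection $\beta\colon\fn_A\to\fn_B$ such that $P$ intertwines $\xi$ and $\beta(\xi)$.

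\begin{lemma}\label{lift}
There is an equivalence $\Db(\widetilde\cX)\cong\Db(\widetilde\cY)$ whose kernel $\widetilde P$ intertwines $\xi$ and $\beta(\xi)$ for all $\xi\in\fn_A$.
\end{lemma}

\begin{proof}
If the canonical bundles are trivial, take $\widetilde P=P$. Otherwise we use the lift of an equivalence to the canonical covers, constructed in \cite{BM} for varieties and in \cite[Cor.\ 4.5]{KS} for orbifolds. Its kernel is obtained as follows. The simple object $P$ is invariant under tensor product with the line bundle $\omega_\cX^{-1}\boxtimes\omega_\cY$ of order two, and hence admits a linearisation for the cyclic group generated by this line bundle. This means that $P\cong q_*P'$ for an object $P'$ on the associated \'etale double cover
\[
q\colon[\widetilde\cX\times\widetilde\cY/(\Z/2\Z)]\to\cX\times\cY.
\]
The kernel $\widetilde P$ is the pull-back of $P'$ to $\widetilde\cX\times\widetilde\cY$.

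As $P'$ is a direct summand of $q^*q_*P'$, the object $\widetilde P$ is a direct summand of the pull-back of $P$. The latter is the convolution of $P$ with the kernels of the pushforward along $\widetilde\cX\to\cX$ and of the pull-back along $\widetilde\cY\to\cY$. It therefore intertwines $\xi$ and $\beta(\xi)$, and so does $\widetilde P$.
\end{proof}

\begin{prop}\label{lieprop}
If $\Db(\cX)\cong\Db(\cY)$, there are an isomorphism of Lie algebras $\theta\colon\fso(\Gamma_{A,\Q})\to\fso(\Gamma_{B,\Q})$ and a lattice $\fl\subset\fso(\Gamma_{A,\Q})$ such that
\begin{enumerate}
\item $\theta(\wedge^2V_A)=\wedge^2V_B$,
\item $\fl$ is stable under $\Ad\SL(L_A)$ and $\theta(\fl)$ is stable under $\Ad\SL(L_B)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{Ktop}, the kernel $\widetilde P$ gives an isomorphism $K(\widetilde\cX)\cong K(\widetilde\cY)$ whose complexification is the induced map on Hochschild homology. This map preserves degrees and, by Lemmas \ref{intertwine} and \ref{lift}, transports the action of $\fn_A$ to that of $\fn_B$. By Lemma \ref{intrinsic} it restricts to an isomorphism of rational vector spaces $\varphi\colon U_A\to U_B$ with $\varphi(U_{A,\Z})=U_{B,\Z}$.

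Regard $\fg_A$ and $\fg_B$ as subalgebras of $\End(U_A)$ and $\End(U_B)$. Conjugation by $\varphi$ maps $\fn_A$ onto $\fn_B$. As $\varphi$ is real, it also maps $\overline\fn_A$ onto $\overline\fn_B$, and hence $\fg_{A,\C}$ onto $\fg_{B,\C}$ by Lemma \ref{generate}. Intersecting with the rational and the integral endomorphisms, we get an isomorphism $\fg_A\cong\fg_B$ which maps $\fg_{A,\Z}$ onto $\fg_{B,\Z}$.

This isomorphism sends the first simple factor of $\fg_A$ onto some simple factor of $\fg_B$. Let $\theta$ be its restriction to that factor, and let $\fl$ be the intersection of that factor with $\fg_{A,\Z}$. Then (1) holds because $\fn$ meets each factor in $\wedge^2V$, and (2) follows from Lemma \ref{SLstable}.
\end{proof}

\section{Reconstruction of the lattice}\label{latticesection}

We now pass from the lattice $\fl$ in the Lie algebra to a lattice in the standard representation. This requires no knowledge of $\fl$ beyond its symmetries. Let $L$ be a free abelian group of rank at least three and $\Gamma=L\oplus L^*$, with the form of Subsection \ref{spinors}.

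\begin{lemma}\label{bounded}
Let $\fl\subset\fso(\Gamma_\Q)$ be a lattice and $\Sigma=\{\sigma\in\SO(\Gamma_\Q)\mid\Ad(\sigma)\fl=\fl\}$. Then $\Sigma$ preserves a lattice in $\Gamma_\Q$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Sigma$ have eigenvalues $\lambda_i$ on $\Gamma_\C$, listed with multiplicities. The eigenvalues of $\Ad(\sigma)$ are the products $\lambda_i\lambda_j$ with $i<j$. They are units in the ring of algebraic integers, because $\Ad(\sigma)\in\GL(\fl)$. For distinct $i,j,k$ we have
\[
\lambda_i^2=(\lambda_i\lambda_j)(\lambda_i\lambda_k)(\lambda_j\lambda_k)^{-1}.
\]
So the $\lambda_i$ are algebraic integers, and the trace of $\sigma$ lies in $\Z$. It follows that the trace form is integral on the ring $R\subset\End(\Gamma_\Q)$ spanned by $\Sigma$ over $\Z$.

Choose a basis of $L$ and the dual basis of $L^*$, and let $x=a\wedge b$ for two distinct orthogonal vectors of the resulting basis of $\Gamma$. Then $x^2=0$, and $1+nx=\exp(nx)$ belongs to $\Sigma$ if $n>0$ is sufficiently divisible. These elements $x$ are the root vectors of $\fso(\Gamma_\Q)$. They generate $\End(\Gamma_\Q)$ as an algebra, since the standard representation is absolutely irreducible. Hence $R$ contains a lattice in $\End(\Gamma_\Q)$. It is contained in the dual of that lattice for the trace form, so it is finitely generated. Thus $R\cdot\Gamma$ is a $\Sigma$-stable lattice.
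\end{proof}

\begin{lemma}\label{SLlattices}
Every $\SL(L)$-stable lattice in $\Gamma_\Q$ is of the form $aL\oplus bL^*$ with $a,b\in\Q_{>0}$.
\end{lemma}

\begin{proof}
Let $R\subset\End(L)\times\End(L^*)$ be the ring spanned by $\SL(L)$. We use dual bases and write $E_{ij}$ for the matrix units. For $i\neq j$, the matrix $1+E_{ij}$ acts on $L^*$ as $1-E_{ji}$, so $(E_{ij},-E_{ji})\in R$. For distinct $i,j,k$ we have
\[
(E_{ij},-E_{ji})\cdot(E_{jk},-E_{kj})=(E_{ik},0).
\]
Therefore $R$ contains $(E_{ik},0)$ and $(0,E_{ki})$ for all $i\neq k$. These elements generate $\End(L)\times\End(L^*)$ as a ring. The lattices stable under this ring are the stated ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\theta$ and $\fl$ be as in Proposition \ref{lieprop}. The existence of $\theta$ shows that $A$ and $B$ have the same dimension $g$. As $4g\ge12$, the standard representation is the only irreducible representation of $\fso_{4g}(\C)$ of dimension $4g$. Hence the space of linear maps $f\colon\Gamma_{A,\C}\to\Gamma_{B,\C}$ with $fx=\theta(x)f$ for all $x$ is a line. This line is defined over $\Q$, and its non-zero elements are invertible. We fix such an isomorphism $f\colon\Gamma_{A,\Q}\to\Gamma_{B,\Q}$.

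An invariant bilinear form on the standard representation is unique up to a scalar, so $f$ is a similitude. Since $V_A=(\wedge^2V_A)\cdot\Gamma_{A,\C}$, and likewise for $B$, Proposition \ref{lieprop}(1) gives $f(V_A)=V_B$.

By Proposition \ref{lieprop}(2), the stabiliser $\Sigma\subset\SO(\Gamma_{A,\Q})$ of $\fl$ contains both $\SL(L_A)$ and $f^{-1}\SL(L_B)f$. Let $\Lambda\subset\Gamma_{A,\Q}$ be a $\Sigma$-stable lattice, which exists by Lemma \ref{bounded}. Applying Lemma \ref{SLlattices} on both sides, we find
\[
\Lambda=aL_A\oplus bL_A^*,\qquad f(\Lambda)=a'L_B\oplus b'L_B^*.
\]
For non-zero rational numbers $a$ and $b$, let $m_{a,b}$ denote multiplication by $a$ on $L_\Q$ and by $b$ on $L^*_\Q$. This is a similitude with multiplier $ab$. It preserves $V$, because $V$ is the sum of a subspace of $L_\C$ and a subspace of $L_\C^*$. Thus
\[
h=m_{a',b'}^{-1}\circ f\circ m_{a,b}
\]
is a similitude which maps $\Gamma_A$ onto $\Gamma_B$ and $V_A$ onto $V_B$. Both lattices are unimodular, so the multiplier of $h$ is $\pm1$. If it is $-1$, we replace $h$ by $h\circ m_{1,-1}$. Now $h$ is an isometry, and Theorem \ref{OP} gives $\Db(A)\cong\Db(B)$.
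\end{proof}

\section{Applications}\label{applications}

\subsection{Kummer stacks}
For the datum $(\{\pm1\},\Z)$ we obtain the extension of the theorem of \cite{HLOY} to all higher dimensions.

\begin{cor}\label{kummercor}
Two abelian varieties $A$ and $B$ of dimension at least three are derived equivalent if and only if $\cK(A)$ and $\cK(B)$ are derived equivalent.
\end{cor}

\begin{proof}
One implication is \cite[Thm.\ 1.1]{Ste}, and the other is Theorem \ref{mainthm}.
\end{proof}

\subsection{Arbitrary partners of a Kummer stack}
Let $A$ have dimension $g\ge3$, let $\cY$ be an orbifold and let $\Phi\colon\Db(\cY)\to\Db(\cK(A))$ be an equivalence. The square of the Serre functor of $\cK(A)$ is $[2g]$. Hence $\dim\cY=g$ and $\omega_\cY^2\cong\reg_\cY$. By Lemma \ref{lowdegree},
\[
\HH^1(\cK(A))=0,\qquad\HH^2(\cK(A))=\wedge^2V_A.
\]
The next proof bounds the action of $\HH^2$ on an object from below by its action on the Chern character, a device that is also used in \cite{Mar}.

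\begin{lemma}\label{bivectors}
The vector bundle $\wedge^2T_\cY$ is trivial.
\end{lemma}

\begin{proof}
Let $Y_0\subset\cY$ be the open substack with trivial stabilisers and $y\in Y_0$. Put $E=\Phi(\reg_y)$ and $v=\ch(\pi^*E)\in\HH_0(A)$, where $\pi\colon A\to\cK(A)$ is the quotient map.

We first show that $v\neq0$. For $F\in\Db(\cK(A))$ and $a\in A[2]$, let $\tau_F(a)\in\Z$ be the alternating trace of $\iota$ on the derived fibre of $F$ at $a$. The holomorphic Lefschetz formula gives
\[
\chi(F,E)=\frac12\,\chi(\pi^*F,\pi^*E)+\frac1{2^{g+1}}\sum_{a\in A[2]}\tau_F(a)\tau_E(a).
\]
Suppose that $v=0$. Since $\chi(E,E)=\chi(\reg_y,\reg_y)=0$, all the $\tau_E(a)$ vanish. Then $\chi(F,E)=0$ for every $F$, which contradicts $\chi(\reg_\cY,\reg_y)=1$.

If $\xi\in\wedge^2V_A$ acts as zero on $E$, it acts as zero on $\pi^*E$. In other words, $\pi^*E$, viewed as a kernel from a point to $A$, intertwines $0$ and $\xi$. This kernel sends $1\in\HH_0(\mathrm{pt})$ to $v$; see \cite{Cal}. So $\xi\cdot v=0$ by Lemma \ref{intertwine}. Write $v=w\cdot\omega$, where $\omega$ generates $\Ho^{g,0}(A)$ and $0\neq w\in\wedge^gV_A$. We conclude that the rank of
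\begin{equation}\label{pointaction}
\HH^2(\cY)\to\Ext^2(\reg_y,\reg_y)
\end{equation}
is at least the rank of the map $\wedge^2V_A\to\wedge^{g+2}V_A$, $\xi\mapsto\xi\wedge w$. As a function on $\mathbb P(\wedge^gV_A)$, the latter rank is lower semicontinuous and $\GL(V_A)$-invariant. It therefore takes its minimum on the unique closed orbit, which consists of the decomposable vectors. As $\dim V_A=2g$, this minimum is $\binom g2$.

The map (\ref{pointaction}) can be computed on an affine neighbourhood of $y$. There, $\HH^2$ is the module of bivector fields, and its map to $\Ext^2(\reg_y,\reg_y)$ is linear over the ring of functions. So (\ref{pointaction}) factors through the evaluation map $\Ho^0(Y_0,\wedge^2T_\cY)\to\wedge^2T_y\cY$. The target has dimension $\binom g2$, so the evaluation map is surjective. Sections over $Y_0$ extend to $\cY$, because the complement has codimension at least two. We obtain a morphism $\reg_\cY^{\oplus\binom g2}\to\wedge^2T_\cY$ which is an isomorphism at $y$. Its determinant is a non-zero section of a torsion line bundle and hence vanishes nowhere.
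\end{proof}

\begin{proof}[Proof of Theorem \ref{partnerthm}]
Let $\cY$ be as above and $n=\binom g2$. Since $g\ge3$, the kernel of $\wedge^2\colon\GL_g\to\GL_n$ is $\mu_2=\{\pm1\}$. The frame bundle of $\cY$, together with a trivialisation of $\wedge^2T_\cY$, defines a morphism $\cY\to[\GL_n/\GL_g]$. The target is a $\mu_2$-gerbe over the quotient of $\GL_n$ by the reductive subgroup $\GL_g/\mu_2$, and this quotient is affine. As $\Ho^0(\cY,\reg_\cY)=\C$, the morphism factors through one fibre $B\mu_2$ of the gerbe. This means that
\[
T_\cY\cong\cL^{\oplus g}\quad\text{for a line bundle $\cL$ with $\cL^2\cong\reg_\cY$.}
\]

Let $B\to\cY$ be the connected \'etale cover of degree one or two associated with $\cL$. The tangent bundle of $B$ is trivial. The stabilisers of an orbifold act faithfully on its tangent spaces, so those of $B$ are trivial. Hence $B$ is a smooth projective variety with trivial tangent bundle, that is, an abelian variety. Since $\HH^1(\cY)=0$, the cover has degree two. Then $\Ho^0(\cY,T_\cY)=\Ho^0(\cY,\cL)^{\oplus g}=0$, so the deck transformation acts as $-1$ on vector fields. It is therefore of the form $x\mapsto c-x$. Taking one of its fixed points as the origin, we get $\cY\cong\cK(B)$.

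The first assertion now follows from Corollary \ref{kummercor}. For the second, note that $\cL$ is determined by $T_\cY$, by the Krull--Schmidt theorem. So $\cK(B)$ determines $B$.
\end{proof}

\begin{cor}
A Kummer stack of dimension at least three is derived equivalent to only finitely many orbifolds, and none of them is a variety.
\end{cor}

\begin{proof}
An abelian variety is derived equivalent to only finitely many abelian varieties by \cite[Cor.\ 2.20]{Orl}. Now apply Theorem \ref{partnerthm}.
\end{proof}

In odd dimensions, the absence of a variety among the partners was proved in \cite{KS}.

\subsection{Symmetric groups and other Weyl groups}
For $n\ge2$, the datum $(\sym_n,\Z^n)$ gives the symmetric quotient stack $[A^n/\sym_n]$. The root lattice of type $A_{n-1}$ gives the generalised Kummer stack $\cK_{n-1}(A)$, which is the quotient by $\sym_n$ of the kernel of the sum map $A^n\to A$.

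\begin{cor}\label{weyl}
Let $A$ and $B$ be abelian varieties of dimension at least three and let $n\ge2$.
\begin{enumerate}
\item $\Db([A^n/\sym_n])\cong\Db([B^n/\sym_n])$ if and only if $\Db(A)\cong\Db(B)$.
\item If $\Db(\cK_{n-1}(A))\cong\Db(\cK_{n-1}(B))$, then $\Db(A)\cong\Db(B)$.
\item Let $W$ be a Weyl group and let $M$ and $N$ be $W$-stable lattices in its reflection representation. If $\Db([A\otimes M/W])\cong\Db([B\otimes N/W])$, then $\Db(A)\cong\Db(B)$.
\end{enumerate}
\end{cor}

\begin{proof}
An equivalence $\Db(A)\cong\Db(B)$ induces an equivalence of the symmetric quotient stacks by \cite{Plo}. All other implications are cases of Theorem \ref{mainthm}.
\end{proof}

We make no claim about the converses of (2) and (3). For abelian surfaces, equivalences between generalised Kummer varieties are constructed in \cite{Mag} under a condition on the polarisation.

\begin{remark}
Theorem \ref{mainthm} fails if $M_\Q$ is allowed to have repeated summands. Let $R=\Z[\sqrt{-5}]$, let $I\subset R$ be a non-principal ideal, and put $E=\C/R$ and $F=\C/I$. The class number of $R$ is two, so $I\oplus I\cong R\oplus R$. Thus $E^2\cong F^2$, although $E\not\cong F$. Choose an abelian surface $T$ with $\Hom(E,T)=0$, and set $A=E\times T$ and $B=F\times T$. Then $A\otimes\Z^2\cong B\otimes\Z^2$. On the other hand, an isometry $\Gamma_A\cong\Gamma_B$ as in Theorem \ref{OP} would be an isomorphism of Hodge structures, and so would restrict to such an isometry $\Gamma_E\cong\Gamma_F$. This is impossible, because derived equivalent complex elliptic curves are isomorphic.
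\end{remark}

\begin{thebibliography}{HLOY}

\bibitem[Abu]{Abu} R.\ Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem[AW]{AW} M.\ Andreatta and J.\ A.\ Wi\'sniewski, \emph{On the Kummer construction}, Rev.\ Mat.\ Complut.\ \textbf{23} (2010).

\bibitem[Bar]{Bar} V.\ Baranovsky, \emph{Orbifold cohomology as periodic cyclic homology}, Internat.\ J.\ Math.\ \textbf{14} (2003).

\bibitem[Bla]{Bla} A.\ Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos.\ Math.\ \textbf{152} (2016).

\bibitem[BM]{BM} T.\ Bridgeland and A.\ Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J.\ Geom.\ Phys.\ \textbf{122} (2017).

\bibitem[CRV]{CRV} D.\ Calaque, C.\ A.\ Rossi and M.\ Van den Bergh, \emph{C\u ald\u araru's conjecture and Tsygan's formality}, Ann.\ of Math.\ \textbf{176} (2012).

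\bibitem[Cal]{Cal} A.\ C\u ald\u araru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv.\ Math.\ \textbf{194} (2005).

\bibitem[GLO]{GLO} V.\ Golyshev, V.\ Lunts and D.\ Orlov, \emph{Mirror symmetry for abelian varieties}, J.\ Algebraic Geom.\ \textbf{10} (2001).

\bibitem[HLP]{HLP} D.\ Halpern-Leistner and D.\ Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom.\ Topol.\ \textbf{24} (2020).

\bibitem[HLOY]{HLOY} S.\ Hosono, B.\ H.\ Lian, K.\ Oguiso and S.-T.\ Yau, \emph{Kummer structures on a K3 surface: an old question of T.\ Shioda}, Duke Math.\ J.\ \textbf{120} (2003).

\bibitem[HN]{HN} D.\ Huybrechts and M.\ Nieper-Wi\ss kirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math.\ Z.\ \textbf{267} (2011).

\bibitem[Kaw]{Kaw} Y.\ Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer.\ J.\ Math.\ \textbf{126} (2004).

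\bibitem[KS]{KS} A.\ Krug and P.\ Sosna, \emph{Equivalences of equivariant derived categories}, arXiv:1411.0824.

\bibitem[Lei]{Lei} D.\ Leijnse, \emph{Varieties admitting a holomorphic symplectic form: LLV algebras and derived equivalences}, arXiv:2605.26398.

\bibitem[LZ]{LiZou} Z.\ Li and H.\ Zou, \emph{A note on Fourier--Mukai partners of abelian varieties over positive characteristic fields}, arXiv:2107.05404.

\bibitem[LL]{LL} E.\ Looijenga and V.\ Lunts, \emph{A Lie algebra attached to a projective variety}, Invent.\ Math.\ \textbf{129} (1997).

\bibitem[Mag]{Mag} P.\ Magni, \emph{Derived equivalences of generalized Kummer varieties}, arXiv:2208.11183.

\bibitem[Mar]{Mar} E.\ Markman, \emph{Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular}, Kyoto J.\ Math.\ \textbf{64} (2024).

\bibitem[Orl]{Orl} D.\ Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv.\ Math.\ \textbf{66} (2002).

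\bibitem[Plo]{Plo} D.\ Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv.\ Math.\ \textbf{216} (2007).

\bibitem[Pol]{Pol} A.\ Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math.\ Res.\ Lett.\ \textbf{3} (1996).

\bibitem[Ste]{Ste} P.\ Stellari, \emph{Derived categories and Kummer varieties}, Math.\ Z.\ \textbf{256} (2007).

\bibitem[Tae]{Tae} L.\ Taelman, \emph{Derived equivalences of hyperk\"ahler varieties}, Geom.\ Topol.\ \textbf{27} (2023).

\end{thebibliography}

\end{document}
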